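\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\Z}{\mathbb{Z}}

\title{Explicit near-optimal schedules for sharing\\ a multiple access channel without a global clock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies deterministic access to a multiple access channel by processes that start at arbitrary times and have neither a global clock nor collision detection. Mutual exclusion and wake-up in this setting rest on \emph{radio synchronizers}: transmission schedules which guarantee that, whichever $k$ of the $n$ processes become active and whenever they do so, one of them soon transmits alone. Synchronizers with delay $k\polylog n$ have long been known to exist by the probabilistic method, but the known polynomial-time constructions have delay quadratic in $k$. We construct explicit synchronizers with delay $k\polylog n$ for all $k$ simultaneously, which is optimal up to the polylogarithmic factor. The main tool is an explicit disperser that keeps its expansion when an adversary shifts every neighborhood by a different amount. We obtain explicit algorithms running in time $n\polylog n$ for fair mutual exclusion and for waking up a multi-hop radio network, and in time $k\polylog n$ for non-adaptive conflict resolution.
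\end{abstract}

\section{Introduction}

The subject of this paper is deterministic symmetry breaking among processes that have no common notion of time. There are $n\ge2$ processes with distinct labels in $[n]=\{0,\dots,n-1\}$, and all of them know $n$. They communicate in synchronous rounds, but each process counts rounds only from the moment it becomes active, and an adversary picks these moments.

Bienkowski, Klonowski, Korzeniowski and Kowalski~\cite{BKKK} showed that mutual exclusion without collision detection needs $\Omega(n)$ rounds if no error is allowed, even for randomized algorithms. Deterministic algorithms within a polylogarithmic factor of this bound exist~\cite{CGKP}. Without a global clock, however, the known route to them goes through schedules that are proved to exist and that nobody has known how to compute efficiently. The same obstacle appears in wake-up, leader election and conflict resolution. Our goal is to remove it.

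\paragraph{Multiple Access Channel (MAC).}
In each round a process either transmits or listens. A round is \emph{successful} if exactly one process transmits, and then all listeners hear the message. Otherwise they hear nothing, and they cannot tell a collision from silence. A transmitting process gets no feedback, except in Theorem~\ref{thm:ack}.

\paragraph{Mutual Exclusion Problem.}
We use the formulation of~\cite{BKKK}. Each process cycles through the sections \emph{remainder}, \emph{entry}, \emph{critical} and \emph{exit}. The algorithm controls entry and exit. The adversary chooses the lengths of the other two, and critical sections are finite. A process is silent in its remainder section and sends a critical message in every round of its critical section. We require:
\begin{description}
\item[\it Exclusion] two processes are never in the critical section in the same round;
\item[\it Unobstructed exit] every exit section ends;
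\item[\it No lockout] every process in the entry section eventually reaches the critical section.
\end{description}

\paragraph{Wake-Up Problem.}
A \emph{schedule} of a process $v$ is a set $T_v$ of non-negative integers. The adversary chooses a nonempty set $X\subseteq[n]$ and an activation round $\omega(v)$ for each $v\in X$. Process $v$ then transmits exactly in the rounds $\omega(v)+T_v$. The family $(T_v)_{v\in[n]}$ is a \emph{universal synchronizer with delay $g$} if, for every $X$ and $\omega$, one of the $g(|X|)$ rounds starting with $\min_{v\in X}\omega(v)$ is successful. The schedules do not depend on $|X|$.

\paragraph{Complexity Measures.}
The \emph{makespan} of a mutual exclusion algorithm is the greatest possible number of consecutive rounds in which the critical section is empty although some process is in the entry section. A family of schedules is \emph{explicit} if a deterministic algorithm, given $n$, $v$ and $t$, outputs $T_v\cap[0,t)$ in time polynomial in $t$ and $\log n$. A protocol is explicit if its schedules are.

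\subsection{Our Results}

Our main result is an explicit universal synchronizer with delay
\[
g(k)=k\polylog n
\]
(Theorem~\ref{thm:sync}). To our knowledge, the best previous explicit bound was $k^2\polylog n$~\cite{CK04,CGKR}, and no polynomial-time construction of length $n\polylog n$ was known even for $k=n$. The delay must be $\Omega(k\log(n/k))$ already for simultaneous activations~\cite{CMS}. In our schedules each process transmits only $\polylog n$ times.

The construction yields the following explicit algorithms.
\begin{itemize}
\item Mutual exclusion with no lockout and makespan $n\polylog n$ (Section~\ref{sec:mutex}). This matches the lower bound of~\cite{BKKK} up to the polylogarithmic factor.
\item Wake-up of a directed multi-hop radio network of unknown topology in $n\polylog n$ rounds (Section~\ref{sec:multihop}). The earlier explicit bounds were polynomially larger.
\item Conflict resolution among at most $k$ processes, for known $k$, within $k\polylog n$ rounds of each activation (Section~\ref{sec:conflict}). Without feedback, all but $k/(4\log_2 n)$ processes transmit alone. With acknowledgements, all of them do.
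\end{itemize}
The exponent in $\polylog n$ is a large constant that depends on the disperser we use. The schedules given by the probabilistic method remain shorter by a polylogarithmic factor.

The difficulty lies in the shifts. If $k$ processes start together, a disperser spreads their transmissions over $k/\polylog n$ rounds, and then some transmission has few competitors. If they all start at different times, the starting times already spread them. But the adversary can form $\sqrt k$ groups of $\sqrt k$ simultaneous processes, and then each of the two effects guarantees only about $\sqrt k$ rounds. In Section~\ref{sec:disperser} we make the two effects multiply. The disperser does not choose a round directly. It chooses an edge of a circulant expander, and the activation time is the vertex from which this edge leaves.

\subsection{Previous and Related Work}

Wake-up with local clocks was introduced by G\k{a}sieniec, Pelc and Peleg~\cite{GPP}. They proved that schedules of length $O(n\log^2n)$ exist, and their explicit schedules have at least quadratic length. Indyk~\cite{Ind} obtained length $O(n^{1+\varepsilon})$ by a construction that runs in quasi-polynomial time. Chrobak, G\k{a}sieniec and Kowalski~\cite{CGK} defined radio synchronizers and applied them to multi-hop networks. Chlebus and Kowalski~\cite{CK04} introduced the universal version, and gave a polynomial-time construction of synchronizers of length $k^2\polylog n$.

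Chlebus, G\k{a}sieniec, Kowalski and Radzik~\cite{CGKR} proved that universal synchronizers with delay $O(k\log k\log n)$ exist, and constructed explicit ones with delay $k^2\polylog n$. Their explicit multi-hop algorithm takes $n\Delta\polylog n$ rounds, where $\Delta$ is the maximum in-degree. Czumaj and Davies improved the existential delay by a factor $\log\log k$~\cite{CD} and removed the need to know $n$~\cite{CDblind}, again non-constructively.

For conflict resolution with local clocks, acknowledgements and known $k$, De Marco, Kowalski and Stachowiak~\cite{DKS} proved that latency $O(k\log k\log n)$ is possible, by a probabilistic argument. The efficiently constructible shift-resilient codes of De Marco and Kowalski~\cite{DK} isolate every process without feedback, and have length quadratic in $k$.

Deterministic mutual exclusion on a MAC was first studied by Czyzowicz, G\k{a}sieniec, Kowalski and Pelc~\cite{CGKP}. Without collision detection they obtained makespan $O(n\log^2n)$ when either a global clock or $n$ is available. Randomization and fairness were treated in~\cite{BKKK}.

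Several of our ingredients are borrowed. Combining a disperser with a small superimposed code is how Indyk~\cite{Ind} and Chlebus and Kowalski~\cite{CK05} built explicit selectors for simultaneous activations. Taking one step in an expander along an edge chosen by an extractor is familiar from the zig-zag product~\cite{RVW}. Lemmas~\ref{lem:mixing} and~\ref{lem:code} are standard, and we prove them for completeness. The new statement on which everything rests is Theorem~\ref{thm:disperser}.

\section{Dispersers that Tolerate Shifts}
\label{sec:disperser}

Throughout the paper $\ell=\max\{2,\lceil\log_2n\rceil\}$, and labels are treated as elements of $[2^\ell]$. The only nontrivial result that we use without proof is the following one of Ta-Shma, Umans and Zuckerman.

\begin{fact}[\cite{TUZ}]
\label{fact:tuz}
There is an integer constant $c\ge1$ such that, for all $\ell\ge2$ and $0\le r\le\ell$, there are an integer $M_r$ with $2^r/\ell^c\le M_r\le2^r$ and sets $\Gamma_r(v)\subseteq[M_r]$, for $v\in[2^\ell]$, with these properties.
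\begin{enumerate}
\item Each $\Gamma_r(v)$ has at most $\ell^c$ elements.
\item If $|X|\ge2^r$, then $\bigl|\bigcup_{v\in X}\Gamma_r(v)\bigr|\ge M_r/2$.
\item Both $M_r$ and $\Gamma_r(v)$ can be computed in time polynomial in $\ell$.
\end{enumerate}
\end{fact}

In the usual terminology, this is an explicit disperser for $\ell$-bit sources of min-entropy $r$, with error $1/2$, seed length $O(\log\ell)$ and entropy loss $O(\log\ell)$. The upper bound on $M_r$ is obtained by dropping output bits. When $2^r\le\ell^c$, one can take $M_r=1$.

We also need circulant graphs of any prescribed degree with nearly optimal spectral expansion. Random ones have this property~\cite{AR}, and the choice can be derandomized in time polynomial in the number of vertices~\cite{WX}.

\begin{lemma}
\label{lem:mixing}
Given integers $K,M\ge1$, one can compute in time polynomial in $K$ and $M$ residues $s_0,\dots,s_{M-1}\in\Z_K$ such that, for all $A,U\subseteq\Z_K$,
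\[
\bigl|\{(a,y)\in A\times[M]: a+s_y\in U\}\bigr|
\le\frac{M|A||U|}{K}+5\sqrt{M\ln(4K)\,|A||U|}\enspace.
\]
\end{lemma}

\begin{proof}
Let $\zeta=e^{2\pi i/K}$ and $F(\xi)=\sum_y\zeta^{\xi s_y}$. We first ensure that
\begin{equation}
\label{eq:bias}
|F(\xi)|\le5\sqrt{M\ln(4K)}\qquad\text{for all nonzero }\xi\in\Z_K.
\end{equation}
Put $\eta=\sqrt{\ln(4K)/M}$. If $\eta>1$ or $K=1$, any choice works. Otherwise we choose the residues one at a time. Let $F$ denote the sum over those chosen so far, and let
\[
\Phi=\sum_{\xi\ne0}\ \sum_{z\in\{1,-1,i,-i\}}\exp\bigl(\eta\operatorname{Re}(zF(\xi))\bigr).
\]
Initially $\Phi<4K$. For a uniformly random $s$, the variable $\operatorname{Re}(z\zeta^{\xi s})$ has mean zero and lies in $[-1,1]$. Since $e^x\le1+x+x^2$ on $[-1,1]$, appending $s$ multiplies $\Phi$ by at most $1+\eta^2$ in expectation.

We try all $K$ values of $s$, evaluate $\Phi$ for each with relative error at most $\eta^2/4$, and keep the best. This takes polynomial time and multiplies $\Phi$ by at most $(1+\eta^2)^2$. After $M$ steps, $\Phi\le4Ke^{2\eta^2M}=(4K)^3$. Hence the real and imaginary parts of $F(\xi)$ are at most $3\ln(4K)/\eta=3\sqrt{M\ln(4K)}$ in absolute value. This gives~\eqref{eq:bias}.

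Now write $\widehat A(\xi)=\sum_{a\in A}\zeta^{\xi a}$, and define $\widehat U$ likewise. The number of pairs in question equals
\[
\frac1K\sum_{\xi\in\Z_K}\widehat A(\xi)\,F(\xi)\,\overline{\widehat U(\xi)}\enspace.
\]
The term $\xi=0$ is $M|A||U|/K$. By the Cauchy--Schwarz inequality and Parseval's identity, the other terms contribute at most $\max_{\xi\ne0}|F(\xi)|\cdot\sqrt{|A||U|}$.
\end{proof}

Let $K=2^j$ with $0\le j\le\ell$. For each $r\in\{0,\dots,j\}$, apply Lemma~\ref{lem:mixing} to $K$ and $M_r$, and call the resulting residues $s^{(r)}_y$. Identify $\Z_K$ with $[K]$, and define
\[
D_K(v)=\bigl\{s^{(r)}_y:\ 0\le r\le j,\ y\in\Gamma_r(v)\bigr\}\subseteq[K].
\]
The index $r$ is a guess of the logarithm of the number of processes that share a shift. Put
\[
w=2\ell^{c+1},\qquad h=3200\,\ell^{c+2}.
\]

\begin{theorem}
\label{thm:disperser}
Each set $D_K(v)$ has at most $w$ elements and can be computed in time polynomial in $K$ and $\ell$. For every set $X$ of at least $K$ labels and every function $\sigma:X\to\Z$, the union
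\[
\bigcup_{v\in X}\bigl(\sigma(v)+D_K(v)\bigr)
\]
contains at least $K/h$ distinct residues modulo $K$.
\end{theorem}

\begin{proof}
The first sentence follows from Fact~\ref{fact:tuz} and Lemma~\ref{lem:mixing}, as $j+1\le2\ell$ and $M_r\le K$.

For the second, we may assume that $|X|=K$. Let $U\subseteq\Z_K$ be the set of residues in the union. Split $X$ into the groups
\[
X_a=\{v\in X:\sigma(v)\equiv a\pmod K\},\qquad a\in\Z_K.
\]
The size of a nonempty group lies in $[2^r,2^{r+1})$ for one of at most $2\ell$ values $r\in\{0,\dots,j\}$. Hence, for some $r$, the groups with size in this range contain at least $K/(2\ell)$ labels in total. Fix this $r$, let $A$ be the set of indices $a$ of these groups, and write $M=M_r$. Then
\begin{equation}
\label{eq:product}
|A|\,M\ge\frac{|A|\,2^r}{\ell^c}\ge\frac{K}{4\ell^{c+1}}\enspace.
\end{equation}

Let $a\in A$. Since $|X_a|\ge2^r$, at least $M/2$ indices $y$ belong to $\Gamma_r(v)$ for some $v\in X_a$. For each such $y$ we have $a+s^{(r)}_y\in U$. So there are at least $|A|M/2$ pairs $(a,y)\in A\times[M]$ with $a+s^{(r)}_y\in U$. Lemma~\ref{lem:mixing} and the bound $\ln(4K)\le2\ell$ give
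\[
\frac{|A|M}{2}\le\frac{M|A||U|}{K}+\sqrt{50\,\ell M|A||U|}\enspace.
\]
If $|U|\ge K/4$, we are done. Otherwise the first term on the right is less than $|A|M/4$, so the second is at least $|A|M/4$. Squaring and using~\eqref{eq:product},
\[
|U|\ge\frac{|A|M}{800\,\ell}\ge\frac{K}{3200\,\ell^{c+2}}=\frac Kh\enspace.\qedhere
\]
\end{proof}

\section{Algorithms for Wake-Up and Conflict Resolution}
\label{sec:algorithms}

All schedules in this section are made of short blocks of transmissions, called bursts. Theorem~\ref{thm:disperser} tells a process where to place its bursts, and guarantees that some burst overlaps only polylogarithmically many others. A small code inside the burst then produces a successful round.

\subsection{Isolating a Transmission}

Let $q=24\ell wh$, let $p$ be the smallest prime greater than $q(\ell+1)$, and put
\[
b=2p^2=O(\ell^{4c+10}).
\]
For a label $v$ with binary digits $v_1,\dots,v_\ell$, consider the polynomial
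\[
f_v(x)=x^{\ell+2}+\sum_{i=1}^{\ell}v_ix^i
\]
over $\Z_p$. Representing its values by integers in $[p]$, define
\[
I_v=\{2px+f_v(x):x\in[p]\}\subseteq[b].
\]
This set has $p$ elements. It is a shift-resilient form of the Kautz--Singleton code~\cite{KS}; compare~\cite{NGM}.

\begin{lemma}
\label{lem:code}
If $u\ne v$, then $|I_v\cap(t+I_u)|\le\ell+1$ for every integer $t$.
\end{lemma}

\begin{proof}
Write $t=2pa+e$ with $-p\le e<p$. A common element gives $x,x'\in[p]$ with
\[
2p(x-x'-a)=f_u(x')-f_v(x)+e.
\]
The right side is less than $2p$ in absolute value, so both sides are zero. Thus $x$ is a root of $f_v(x)-f_u(x-a)-e$ over $\Z_p$, a polynomial of degree at most $\ell+1$. If $p\nmid a$, its coefficient of $x^{\ell+1}$ is $(\ell+2)a$, which is nonzero because $p>\ell+2$. If $p\mid a$, its coefficient of $x^i$ is $v_i-u_i$ for $1\le i\le\ell$, and one of these is nonzero. In both cases there are at most $\ell+1$ roots.
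\end{proof}

A \emph{burst} of process $v$ starting in round $t$ consists of transmissions in the rounds $t+I_v$. Its \emph{frame} is $\lfloor t/b\rfloor$. We say that $v$ places a burst \emph{at position $z$} if the burst starts in its local round $bz$. If $v$ is activated in round $\omega(v)$, this burst has frame $\sigma(v)+z$, where from now on
\[
\sigma(v)=\lfloor\omega(v)/b\rfloor.
\]
Frames appear only in the analysis, and the processes do not know them.

\begin{lemma}
\label{lem:isolate}
Let $K\ge1$, let $Z$ be a collection of at most $8\ell wK$ bursts, and let $Y\subseteq Z$ contain bursts with at least $K/h$ distinct frames. Then some burst in $Y$ has a round that belongs to no burst in $Z$ of any other process.
\end{lemma}

\begin{proof}
For each frame $\beta$ that occurs in $Y$, count the bursts in $Z$ with frame $\beta-1$, $\beta$ or $\beta+1$. These counts sum to at most $3|Z|$. So for some such $\beta$ the count is at most $24\ell wK/(K/h)=q$. Take a burst in $Y$ with frame $\beta$. A burst lasts at most $b$ rounds, so only the counted bursts can intersect it. By Lemma~\ref{lem:code}, those belonging to other processes cover at most $q(\ell+1)<p$ of its $p$ rounds.
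\end{proof}

\subsection{Only the Range of Labels Known}

The schedule of process $v$ consists of stages $j=0,1,\dots,\ell$. In stage $j$ the process places a burst at each position in $2^j+D_{2^j}(v)$. That is,
\[
T_v=\bigcup_{j=0}^{\ell}\ \bigcup_{z\in D_{2^j}(v)}\bigl(b(2^j+z)+I_v\bigr).
\]

\begin{theorem}
\label{thm:sync}
The family $(T_v)_{v\in[n]}$ is an explicit universal synchronizer with delay $g(k)=3bk=k\polylog n$. Each $T_v$ has $\polylog n$ elements.
\end{theorem}

\begin{proof}
Each process has at most $(\ell+1)w\le2\ell w$ bursts, with $p$ transmissions in each. Only the stages with $2^j<t$ contribute to $T_v\cap[0,t)$, so the family is explicit by Theorem~\ref{thm:disperser}.

Fix a set $X$ of $k$ processes and activation rounds $\omega$. We may assume that $\min_{v\in X}\omega(v)=0$. Let $N(x)$ be the number of $v\in X$ with $\sigma(v)<x$. Since $N(1)\ge1$ and $N(x)\le k$ for all $x$, there is a largest power of two $K=2^j$ with $N(K)\ge K$. It satisfies
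\[
K\le k\le2^\ell\qquad\text{and}\qquad N(4K)<4K.
\]

Let $Z$ consist of all bursts, from all stages, of the processes with $\sigma(v)<4K$. Then $|Z|\le8\ell wK$. Let $Y\subseteq Z$ consist of the stage-$j$ bursts of the processes with $\sigma(v)<K$. There are at least $K$ such processes, and the frames occurring in $Y$ form the union of their sets $\sigma(v)+K+D_K(v)$. By Theorem~\ref{thm:disperser}, at least $K/h$ of these frames are distinct.

Lemma~\ref{lem:isolate} gives a round $t$ of a burst in $Y$ that lies in no burst in $Z$ of another process. Frames in $Y$ are at most $3K-2$, so $t<3bK$. The processes with $\sigma(v)\ge4K$ are not yet active in round $t$. Hence round $t$ is successful, and $t<3bk$.
\end{proof}

\subsection{Multi-Hop Networks}
\label{sec:multihop}

A radio network is a directed graph, unknown to its nodes, with distinct node labels in $[n]$. A sleeping node hears a message when exactly one of its in-neighbors transmits. It is activated either by the adversary or in the round after it first hears a message. In our algorithm, node $v$ follows $T_v$ from its activation. The analysis is the known layering argument; see~\cite{CGKR,CD}.

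\begin{theorem}
\label{thm:multihop}
Suppose that the first activation takes place in round $0$ at a node $v_0$, and that all in-degrees are at most $\Delta$. Then every node at distance $d$ from $v_0$ is active by round $3b\min\{n,d\Delta\}$.
\end{theorem}

\begin{proof}
Take a shortest path $v_0,\dots,v_d$ to the node in question. Put $L_{d+1}=\{v_d\}$. For $i=d,\dots,1$, let $L_i$ be the set of in-neighbors of $v_i$ that lie outside $L_{i+1}\cup\dots\cup L_{d+1}$. Since the path is shortest, $v_i\in L_{i+1}$ for $0\le i\le d$. Let $t_i$ be the first activation round of a node in $L_i\cup\dots\cup L_{d+1}$. Then $t_1=0$.

We claim that $t_{i+1}\le t_i+3b|L_i|$. This is clear if $t_{i+1}=t_i$. Otherwise the first activation in $L_i$ happens in round $t_i$. By Theorem~\ref{thm:sync}, exactly one node of $L_i$ transmits in some round $t<t_i+3b|L_i|$. If $t_{i+1}>t$, then no node of a later layer is active in round $t$. In that case $v_i$ is asleep and has exactly one transmitting in-neighbor, so it is active in round $t+1$. In either case $t_{i+1}\le t+1$, which proves the claim.

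The sets $L_1,\dots,L_d$ are disjoint and have at most $\Delta$ nodes each. Summing over $i$ gives the theorem.
\end{proof}

\subsection{Number of Contenders Known}
\label{sec:conflict}

We return to a single channel and assume that at most $k\le n$ processes are ever activated, where $k$ is known. The schedules may now depend on $k$. The aim is to let many processes transmit alone. Without any feedback, almost all of them can do so.

\begin{theorem}
\label{thm:selector}
There are explicit schedules contained in $[0,bk)$ such that, for any at most $k$ processes and any activation rounds, all but at most $k/(4\ell)$ of these processes transmit in a successful round.
\end{theorem}

\begin{proof}
Let $K\ge1$ be the least power of two with $K\ge k/(8\ell)$. Then $K=1$ or $K<k/(4\ell)$. Process $v$ places bursts at the positions in $D_K(v)$. The collection $Z$ of all bursts has size at most $kw\le8\ell wK$. If $K$ processes never transmitted alone, their bursts would have at least $K/h$ distinct frames by Theorem~\ref{thm:disperser}, contradicting Lemma~\ref{lem:isolate}. So at most $K-1$ processes fail.
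\end{proof}

Now suppose that a process receives an acknowledgement when it transmits in a successful round, and then switches off. As in~\cite{DKS}, we use stages of equal length in which the transmission rate doubles.

Let $K$ be the least power of two with $K\ge k$, and put $K_j=K/2^j$ for $0\le j\le\log_2K$. Stage $j$ occupies the local rounds $[bjK,\,b(j+1)K)$. In this stage, process $v$ places a burst at position $jK+z$ for each $z\in[K]$ with $(z\bmod K_j)\in D_{K_j}(v)$. It therefore has at most $2^jw$ bursts in stage $j$.

\begin{theorem}
\label{thm:ack}
With acknowledgements, these explicit schedules let each of at most $k$ processes transmit successfully within $(\ell+1)bK=k\polylog n$ rounds of its own activation.
\end{theorem}

\begin{proof}
We show that, for every $j$, fewer than $K_j$ processes complete stage $j$ without a success. For the last stage $K_j=1$, so this proves the theorem.

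Suppose not. Let $\tau$ be the first round at whose end, for some $j$, at least $K_j$ processes have completed stage $j$ without a success. Fix this $j$, and let $Y$ be the collection of stage-$j$ bursts of these processes. Let $Z$ consist of all scheduled bursts of every stage that a process has begun by round $\tau$. Every transmission up to round $\tau$ belongs to a burst in $Z$.

At most $K$ processes have begun stage $0$. A process that has begun stage $i\ge1$ completed stage $i-1$ without a success before round $\tau$. By the choice of $\tau$, there are fewer than $K_{i-1}=2K_i$ such processes. So each stage contributes at most $2K_i\cdot2^iw=2Kw$ bursts to $Z$, and $|Z|\le2(\ell+1)Kw\le8\ell wK$.

Modulo $K_j$, the frames of the stage-$j$ bursts of $v$ form the set $\sigma(v)+D_{K_j}(v)$, and $v$ attains each of these residues in $2^j$ distinct frames. By Theorem~\ref{thm:disperser}, at least $K_j/h$ residues occur in $Y$. Hence $Y$ has at least $2^jK_j/h=K/h$ distinct frames. All bursts in $Y$ were transmitted in full by round $\tau$, so by Lemma~\ref{lem:isolate} one of them contains a successful round. This contradicts the definition of $Y$.
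\end{proof}

\section{Mutual Exclusion and Fairness}
\label{sec:mutex}

Schedules for wake-up cannot be avoided in mutual exclusion. Take a deterministic algorithm with makespan $T$. Let the schedule of $v$ be its behavior from the start of its first entry section if it hears nothing, followed by a long critical section. Suppose that the first activation is in round $0$ and that none of the rounds $0,\dots,2T$ is successful. The first process is in the critical section in round $T$, so another process also transmits in that round. Both are then in the critical section in round $2T$, which is impossible. Thus any explicit algorithm with makespan $n\polylog n$ yields explicit wake-up schedules of length $n\polylog n$.

For the converse direction we let processes listen before they contend, and we let the departing process choose its successor. Both devices appear in~\cite{BKKK}. Put $G=3bn$. The entry section of process $v$ has two phases.
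\begin{description}
\item[\it Waiting] The process listens until $G$ consecutive rounds of this phase pass without a message. Then it begins the contest phase.
\item[\it Contest] The process follows the schedule $T_v$ of Theorem~\ref{thm:sync} for $G$ rounds, and listens whenever it does not transmit. If it hears a message, it begins the waiting phase again. If it completes all $G$ rounds, it enters the critical section.
\end{description}

In its exit section, process $v$ goes through the labels $v+1,\dots,v+n-1$ modulo $n$. For each label it transmits an \emph{offer} addressed to that label, and listens in the next round. A process in the entry section that hears an offer addressed to it enters the critical section in the next round. Process $v$ moves to the remainder section when it hears a critical message, or when its last offer has gone unanswered.

\begin{theorem}
\label{thm:mutex}
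This algorithm satisfies exclusion, unobstructed exit and no lockout. Its makespan is at most $3G+2n$.
\end{theorem}

\begin{proof}
An exit section takes fewer than $2n$ rounds, so exit is unobstructed. Call a round \emph{idle} if every process is in the remainder section or in the waiting phase. The first round is idle. We describe a maximal period of non-idle rounds, which begins in a round $t_0$ in which some processes start the contest phase.

Until the first successful round of the period, nobody hears anything. No contest phase is completed before the end of round $t_0+G-1$. So Theorem~\ref{thm:sync}, with the starts of the contest phases as activations, shows that the first successful round $r$ satisfies $r<t_0+G$. Let $v$ be the process transmitting in it.

Every other process in the entry section hears $v$ in round $r$ and starts waiting afresh. Processes that arrive later also start by waiting. Therefore no other process transmits before $v$ enters the critical section, and $v$ does so in a round no later than $r+G$. All waiting processes hear its first critical message.

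From then on, as long as some process is in the critical or exit section, the following holds by induction on the rounds. At most one process transmits in each round, and no two consecutive rounds are silent. As $G\ge2$, no waiting phase is completed. The critical section is entered only in response to an offer. The sender of this offer has already left the critical section, and it hears the response and moves to the remainder section. If an exit section ends unanswered, the next round is idle and the period is over. This proves exclusion.

Consider an interval of rounds in which the critical section is empty and some process is in the entry section. It contains at most $2n$ rounds of one exit section, then at most $G$ idle rounds, and then fewer than $2G$ rounds of a new period. This gives the bound on the makespan.

Finally, suppose that a process $u$ stays in the entry section forever. By the makespan bound and the finiteness of critical sections, some process $v$ later begins an exit section. Its offers reach $u$ unless a process strictly between $v$ and $u$ in the cyclic order accepts first. The same argument then applies to that process, which is closer to $u$. So $u$ receives an offer after fewer than $n$ handovers, a contradiction.
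\end{proof}

The lower bound $n/2$ of~\cite{BKKK} holds for randomized algorithms, even with a global clock and without fairness. Comparing it with Theorem~\ref{thm:mutex}, and recalling Theorem~\ref{thm:multihop}, we arrive at two corollaries.

\begin{corollary}
Without a global clock and without collision detection, there is an explicit deterministic mutual exclusion algorithm with no lockout and makespan $n\polylog n$. No error-free algorithm, explicit or not, is faster by more than a polylogarithmic factor.
\end{corollary}

\begin{corollary}
There is an explicit deterministic algorithm that wakes up every strongly connected radio network with labels in $[n]$ in $n\polylog n$ rounds, using only local clocks.
\end{corollary}

\end{document}
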